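\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\BPer}{BPer}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
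\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}

\title{Whitham Deformations of Singular Spectral Curves of the Sinh-Gordon Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whitham deformations of sinh-Gordon spectral curves are known to pass through nondegenerate double points on the unit circle.
We allow singularities of any order and position at which the differentials remain locally exact, and find that a single integer, the defect, determines the rank of the period map.
The isoperiodic set is a three-manifold when the defect is at most three, and its subset of fixed conformal type is a one-manifold when the defect is at most one.
Neither bound can be raised.
For arbitrary defect, that subset is a point or a finite union of analytic arcs, each of which opens every singularity.
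As applications, we determine the closure of the spectral curves of constant mean curvature tori in $\bbR^3$ in every genus, confirming a prediction of Carberry and Schmidt, and we show that in genus at least three every value of the known invariants of doubly periodic curves is taken on a dense set.
\end{abstract}

\section{Introduction}

Branch points that move under a period-preserving flow can collide, and they need not do so in pairs or on the unit circle.
The flows considered here, the Whitham deformations, act on the real hyperelliptic curves $\Sigma_a$ that describe finite-type solutions of the sinh-Gordon equation, and with them the constant mean curvature (CMC) tori in $\bbR^3$~\cite{PS,Hit,Bob}.
Each curve has a plane $\calB_a$ of differentials with imaginary periods.
Fixing these periods defines an isoperiodic set $\calI(a)$, and fixing in addition a conformal type $\tau$ defines a subset $\calI(a,\tau)$.
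We describe both sets near curves with singularities of any order (Theorem~\ref{thm:main}).

Two cases are known.
Hasse, Ogilvie and Schmidt~\cite[Theorem~2.3]{HOS} prove that the sets are manifolds of dimensions $3$ and $1$ at a nonsingular curve for which $\calB_a$ has at most one common root, counted with multiplicity.
Ogilvie~\cite[Theorem~3.3]{Ogi} proves the same, together with transversality statements, at a curve with nodes on $\bbS^1$.
He assumes that the nodes are simple common roots of $\calB_a$, that there are no other common roots, and that a number $D_j$ attached to the $j$-th node vanishes for at most one $j$.

We work with \emph{admissible} curves, those on which the differentials are locally exact and keep imaginary periods along paths through the singular points.
They include all of the curves above, and all limits of doubly periodic spectral data with independent differentials.
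An admissible curve has a \emph{defect} $\delta\geq0$.
If its only singularities are nodes on $\bbS^1$, then
\begin{equation}
\label{eq:defect nodal}
\delta=\deg\gcd(\calB_a)-\#\{j\mid D_j\neq0\},
\end{equation}
so both earlier theorems concern curves with $\delta\leq1$.
We prove that the spaces of infinitesimal deformations belonging to $\calI(a)$ and $\calI(a,\tau)$ have dimensions exactly $\max(3,\delta)$ and $\max(1,\delta)$.
Thus $\calI(a)$ is a three-manifold for $\delta\leq3$ and $\calI(a,\tau)$ is a one-manifold for $\delta\leq1$.
In these ranges we give a necessary and sufficient condition for transversality to each stratum of singular curves.
The two manifold statements fail at certain nodal curves with $\delta=4$ and $\delta=2$, respectively (Theorem~\ref{thm:sharp}).
With no hypothesis on $\delta$, we show that $\calI(a,\tau)$ is a point or a finite union of analytic arcs through $a$, whose other points are nonsingular curves.
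A deformation with fixed $\tau$ can therefore always be continued through an admissible curve.

There are two applications.
The first concerns CMC tori, which exist in every spectral genus $g\geq2$~\cite{EKT,Jag}.
Their spectral curves lie in the set $\calS^g$ where $\calB_a$ has a common root on $\bbS^1$.
Carberry and Schmidt~\cite{CSa} gave sufficient conditions for a point of $\calS^g$ to be a limit of spectral curves of tori, verified them for $g=2$ (see also~\cite{CKKS}), and conjectured that they hold on all of $\calS^g$.
Theorem~\ref{thm:closure} shows that the closure is $\calS^g$ for every $g$.
It also identifies the nodal curves in the closure, and so proves the converse of~\cite[Lemma~3.5]{Ogi} that is anticipated there.
We do not address the companion conjecture of~\cite{CSa}, that for $g>2$ some $\calB_a$ has common roots only off $\bbS^1$.
The second application concerns the invariants $(n_1,n_2,n_3)$ and $\tau$ of~\cite{HOS}.
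Ogilvie~\cite[Section~4]{Ogi} shows that each triple occurs, for an open set of values of $\tau$.
For $g\geq3$ we show that each triple occurs with each $\tau$, on a dense set of curves (Theorem~\ref{thm:invariants}).

Several ingredients come from earlier work.
Local exactness, and the definition of an isoperiodic set at a singular curve, are taken from Hauswirth, Kilian and Schmidt~\cite[Section~3]{HKS}, who continue Whitham flows of one differential through singularities.
Carberry and Schmidt~\cite{CSc} construct universal deformations in a related setting, also for one differential.
The polynomials $c_k$ and $Q$ that encode deformations of two differentials are those of~\cite{CSa,HOS}.
Our rank computation is modeled on the standard deformation theory of a curve in a symplectic surface, whose normal bundle is its canonical bundle; see for instance~\cite[Section~4.2]{KS}.
Regarding a hyperelliptic spectral curve as a rational curve in a resolved quotient surface goes back to Treibich and Verdier~\cite{TV}.

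Section~\ref{sec:period} constructs a holomorphic period map near an admissible curve.
Section~\ref{sec:isoperiodic} proves the main theorem and the sharpness of its bounds.
Sections~\ref{sec:closure} and~\ref{sec:invariants} contain the applications.

\subsection{Background}
\label{sec:background}

Our notation follows~\cite{HOS,Ogi}.
On the space $\bbC^m[\lambda]$ of polynomials of degree at most $m$, put $p^*(\lambda)=\lambda^m\overline{p(\bar\lambda^{-1})}$.
The fixed points of $*$ are called real and form $\calP^m_\bbR$.
For $\beta\in\bbS^1$ let $p_\beta=i\beta^{-1/2}(\lambda-\beta)\in\calP^1_\bbR$.
For $g\geq1$ let $\calA^g_\bbC$ be the $(2g-1)$-dimensional affine space of monic polynomials $a$ of degree $2g$ with $a(0)=1$, and let $\calA^g$ be its set of real points.
Given $a\in\calA^g_\bbC$ and $b\in\bbC^{g+1}[\lambda]$, define
\[
\Sigma_a:\ \nu^2=y(\lambda):=\lambda a(\lambda),
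\qquad
\Theta_b=\frac{b\,\dd\lambda}{\lambda\nu}.
\]
The curve is compactified by a branch point over $\infty$.
A function is \emph{odd} if it changes sign with $\nu$.
Over $0$ and $\infty$ the differential $\Theta_b$ has at most double poles, without residues.
We write $q$ for its odd primitive near $\lambda=0$.
The antiholomorphic map $\rho\colon\Sigma_{a^*}\to\Sigma_a$, $(\lambda,\nu)\mapsto(\bar\lambda^{-1},\bar\lambda^{-g-1}\bar\nu)$, satisfies $\rho^*\Theta_b=-\overline{\Theta_{b^*}}$.

Let $\calU^g$ be the open set of $a\in\calA^g$ such that $\lambda^{-g}a$ is positive somewhere on $\bbS^1$, and every multiple root is a double root on $\bbS^1$ at which $\lambda^{-g}a$ has a local minimum.
Let $\calH^g_n$ consist of those $a\in\calU^g$ with $n$ double roots and $\lambda^{-g}a\geq0$ on $\bbS^1$.
We quote the following from~\cite[Section~1.2]{HOS} and~\cite[Section~2]{Ogi}.
Locally on $\calU^g$ there are canonical cycles $A_j,B_j$ with $\rho_*A_j=-A_j$, where the $A_j$ include the neck cycle of each node.
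The $b\in\calP^{g+1}_\bbR$ with vanishing $A$-periods form a plane $\calB_a$, on which $b\mapsto b(0)$ is an isomorphism onto $\bbC$.
These planes form a smooth bundle $\calB$, cut out regularly by the $A$-periods.
The map $\BPer_a(b)=-i(\int_{B_j}\Theta_b)_j$ is smooth and $\bbR^g$-valued on $\calB$, and injective on each $\calB_a$ if $g\geq2$.
If $a=p^2\hat a$, where the roots of $p$ are nodes, then $\calB_a=p\,\calB_{\hat a}$.
Here and below we suppress the rotation of $\lambda$ that restores $a(0)=1$ after such a factor is added or removed.
For a basis $(b_1,b_2)$ of $\calB_a$ and a node $\alpha_j$, one sets $D_j=(b_1'b_2''-b_2'b_1'')(\alpha_j)$.

\section{The Period Map at Singularities of Any Order}
\label{sec:period}

The map $\BPer$ does not extend smoothly to a curve at which two nodes have collided~\cite[Example~2.2]{Ogi}.
We avoid this difficulty by letting $b$ vary freely, and by replacing the periods around a cluster of roots with the remainder of a division (Lemma~\ref{lem:division}).
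This gives a holomorphic period map.
Lemma~\ref{lem:kernel one} reduces the kernel of its derivative to a congruence modulo $a$.

\begin{definition}
\label{def:admissible}
A polynomial $b\in\bbC^{g+1}[\lambda]$ is \emph{locally exact} for $a\in\calA^g_\bbC$ if near each root of $a$ there is a holomorphic function $h(\lambda)$ with $\Theta_b=\dd(\nu h)$, that is,
\begin{equation}
\label{eq:h}
b=\lambda\big(yh'+\tfrac12y'h\big).
\end{equation}
We call $a\in\calA^g$ \emph{admissible} if there is a plane $\calB_a\subset\calP^{g+1}_\bbR$ of locally exact $b$ for which $\Theta_b$ has imaginary integral along every closed path in $\Sigma_a$, including those through singular points.
\end{definition}

At a root of order $m$, choose a coordinate $x$ with $y=x^m$.
Then
\begin{equation}
\label{eq:monomial}
\dd(\nu x^l)=\big(l+\tfrac m2\big)x^{l+m-1}\,\frac{\dd x}{\nu}.
\end{equation}
So $h$ exists if and only if $\ord b\geq m-1$.
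It is unique, and $\ord b=\ord h+m-1$.
A locally exact $b\in\calP^{g+1}_\bbR$ with $b(0)=0$ gives a holomorphic differential on the normalization, which is zero if its periods are imaginary.
Hence the plane in Definition~\ref{def:admissible} is unique and $b\mapsto b(0)$ maps it onto $\bbC$.
By Section~\ref{sec:background}, every $a\in\calU^g$ is admissible, with the same $\calB_a$ as before.

\begin{remark}
Admissibility is forced in limits of doubly periodic data.
Suppose $(a_l,b_l)\to(a,b)$, where $a_l$ has simple roots and $\Theta_{b_l}$ has periods in $2\pi i\bbZ$.
Then $\cosh q_l$ and $\nu^{-1}\sinh q_l$ are holomorphic functions of $\lambda\in\bbC^\times$.
They converge locally uniformly away from the roots of $a$, and hence on $\bbC^\times$ by the maximum principle.
The limits $C$ and $S$ satisfy $C^2-yS^2=1$.
Near a root of $a$, a primitive of $\Theta_b$ is $\operatorname{arsinh}(\pm\nu S)$, which has the form $\nu h$.
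Since $e^q=C+\nu S$ is continuous at the singular points, all integrals along closed paths lie in $2\pi i\bbZ$.
\end{remark}

Fix an admissible $a$ with distinct roots $\alpha_1,\dots,\alpha_r$ of orders $m_1,\dots,m_r$.
Choose coordinates $x_j$ with $y=x_j^{m_j}$ and disjoint discs $V_j=\{|x_j|\leq\epsilon\}\subset\bbC^\times$, and put $V=\bigcup V_j$.
Let $U$ be a small ball around $a$ in $\calA^g_\bbC$, so that each $\tilde a\in U$ has $m_j$ roots in the interior of $V_j$.

\begin{lemma}
\label{lem:division}
If $U$ is small enough, then for each $(\tilde a,\tilde b)\in U\times\bbC^{g+1}[\lambda]$ there are a unique function $h$, holomorphic near $V$, and unique polynomials $R_j$ of degree at most $m_j-2$ such that
\begin{equation}
\label{eq:division}
\Theta_{\tilde b}=\dd(\tilde\nu h)+R_j(x_j)\frac{\dd x_j}{\tilde\nu}
\qquad\text{over }V_j.
\end{equation}
They are holomorphic in $(\tilde a,\tilde b)$ and linear in $\tilde b$.
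\end{lemma}

\begin{proof}
We drop the index $j$.
For $k=0,1$ let $L_k$ be the Banach space of power series $\sum f_lx^l$ with finite norm $\sum(l+1)^k|f_l|\epsilon^l$.
Then $L_0$ is a Banach algebra that contains the functions holomorphic near the disc.
Equation~\eqref{eq:division} asks for a preimage of $\tilde b\lambda_x/\lambda$ under the bounded operator
\[
L_1\oplus\bbC^{m-2}[x]\to L_0,
\qquad
(h,R)\mapsto\tilde yh_x+\tfrac12\tilde y_xh+R.
\]
This operator depends affinely on $\tilde a$, and by~\eqref{eq:monomial} it is invertible for $\tilde a=a$.
So it has a holomorphic inverse for $\tilde a$ near $a$.
Finally, $h$ solves a linear differential equation that is regular along the boundary of the disc, so it extends across the boundary, holomorphically in the parameters.
\end{proof}

Outside the interior of $V$ we identify the curves $\Sigma_{\tilde a}$, $\tilde a\in U$, by means of $\lambda$.
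In that region choose arcs $\gamma_j$ from $0$ to $\partial V_j$ that avoid $\infty$ and meet only at $0$, together with a lift of each.
Continue $q$ along the lift of $\gamma_j$, and let $\pi_j$ be the value of $q-\tilde\nu h$ at its endpoint.
The \emph{period map} is
\[
\Per\colon U\times\bbC^{g+1}[\lambda]\to\bbC^{2g},
\qquad
(\tilde a,\tilde b)\mapsto(R_j,\pi_j)_{j=1,\dots,r}.
\]
It is holomorphic, and linear in $\tilde b$.

Suppose that all $R_j$ vanish.
To a path outside the interior of $V$, either closed or with endpoints over $\partial V$, assign the integral of $\Theta_{\tilde b}$ minus the increment of $\tilde\nu h$ between the endpoints.
For the preimage of $\gamma_j$, pushed off the pole, this number is $2\pi_j$.
For any path it is an integer combination of the $\pi_j$, with coefficients depending only on the path, because the part of the curve over the complement of $V\cup\bigcup\gamma_j$ is a disc.
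Thus, for $b\in\calB_a$, the equation $\Per(\tilde a,\tilde b)=\Per(a,b)$ says that $\Theta_{\tilde b}$ has a primitive $\tilde\nu h$ over $V$ and that all of these numbers agree with those of $\Theta_b$.
For $\tilde a$ near $a$ this condition does not depend on the arcs or the discs.
Applying $\rho$ shows that it is preserved by $(\tilde a,\tilde b)\mapsto(\tilde a^*,\tilde b^*)$.

\begin{definition}
Let $(b_1,b_2)$ be a basis of $\calB_a$.
The \emph{isoperiodic set} $\calI(a)$ is the germ at $a$ of the set of $\tilde a\in\calA^g$ for which there are $\tilde b_1,\tilde b_2\in\calP^{g+1}_\bbR$ with $\Per(\tilde a,\tilde b_k)=\Per(a,b_k)$ for $k=1,2$.
The subset $\calI(a,\tau)$ is defined by the further condition that $\tilde b_2(0)/\tilde b_1(0)$ equals $\tau=b_2(0)/b_1(0)$.
\end{definition}

Neither set depends on the basis.
By the description above, each $\tilde a\in\calI(a)$ is admissible, and $(\tilde b_1,\tilde b_2)$ is a basis of $\calB_{\tilde a}$.

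For $a\in\calU^g$ these are the sets $\calU^g(a)$ and $\calU^g(a,\tau)$ of~\cite{Ogi}, taken locally at $a$.
Indeed, the elements of $\calB_{\tilde a}$ have vanishing neck periods, so they have primitives $\tilde\nu h$ over $V$, and $R_j=0$.
Whenever $R_j=0$, the $A$- and $B$-periods are fixed linear combinations of the $\pi_j$.
Conversely, $2\pi_j$ is the period along a cycle whose class is fixed modulo neck cycles.

In what follows a dot denotes the derivative along a tangent vector, with $\lambda$ held fixed.
The tangent vectors to $\calA^g_\bbC$ are the $\dot a\in\bbC^{2g}[\lambda]$ whose lowest and highest coefficients vanish.

\begin{lemma}
\label{lem:kernel one}
Consider any point of $U\times\bbC^{g+1}[\lambda]$ at which all $R_j$ vanish, and denote it by $(a,b)$.
A tangent vector $(\dot a,\dot b)$ lies in $\ker\dd\Per$ if and only if some $c\in\bbC^{g+1}[\lambda]$ satisfies
\begin{align}
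\label{eq:whitham}
2a\dot b-\dot ab&=i(2yc'-y'c),\\
\label{eq:congruence}
ic&\equiv\tfrac12\lambda\dot ah\pmod a.
\end{align}
In that case $ic/\nu$ is the derivative of $q$, and over $V$ it is the derivative of $\nu h$.
The map $(\dot a,\dot b)\mapsto(\dot a,c)$ is an isomorphism from $\ker\dd\Per$ onto the space of solutions of~\eqref{eq:congruence} with $\dot a$ tangent to $\calA^g_\bbC$.
\end{lemma}

\begin{proof}
The Whitham equation~\eqref{eq:whitham} says that $\dot\Theta_b=\dd(ic/\nu)$.
It determines $c$, because an odd primitive is unique.
Put $F=\frac12\lambda\dot ah+y\dot h$, so that $F/\nu$ is the derivative of $\nu h$.
Differentiating~\eqref{eq:division} gives
\[
\dot\Theta_b=\dd(F/\nu)+\dot R_j\,\dd x_j/\nu.
\]

Suppose that $\dot R_j=0$ and $\dot\pi_j=0$ for all $j$.
Then $\dot q$ and $F/\nu$ fit together to give an odd primitive of $\dot\Theta_b$ over a neighborhood of $V\cup\bigcup\gamma_j$.
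There is also an odd primitive over the complementary disc around $\infty$.
The two agree over an annulus common to both regions, since its preimage is connected.
Multiplying the resulting primitive by $\nu$ gives an entire function of $\lambda$ that is $O(\lambda^{g+1})$.
This is a polynomial $ic$, and it equals $F$ on $V$, which gives~\eqref{eq:congruence}.

Conversely, assume~\eqref{eq:whitham} and~\eqref{eq:congruence}, and write $ic=\frac12\lambda\dot ah+y\eta$ with $\eta$ holomorphic near $V$.
Then $\dd(\nu(\dot h-\eta))+\dot R_j\,\dd x_j/\nu=0$.
Uniqueness in Lemma~\ref{lem:division} gives $\dot R_j=0$ and $\dot h=\eta$.
Hence $F/\nu=ic/\nu=\dot q$ and $\dot\pi_j=0$.

Finally, let $(\dot a,c)$ satisfy~\eqref{eq:congruence}.
By~\eqref{eq:h} we have $\dot ab-iy'c\equiv y'(\frac12\lambda\dot ah-ic)\equiv0$ modulo $a$.
So~\eqref{eq:whitham} defines a polynomial $\dot b$, and its degree is at most $g+1$.
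\end{proof}

At a real point these conditions are preserved by $*$, and a real vector has a real $c$.
This follows by applying $\rho$, because they say that $\dot\Theta_b$ has an odd primitive that differs from $\dot\nu h$ by $\nu$ times a holomorphic function near each root.

\section{Isoperiodic Sets at Singular Curves}
\label{sec:isoperiodic}

Throughout this section $g\geq2$.
The main theorem rests on two lemmas.
Lemma~\ref{lem:kernel two} counts the infinitesimal deformations of a pair of differentials, by viewing them as sections of a vector bundle on the $\lambda$-sphere.
Lemma~\ref{lem:rigid} shows that no actual deformation preserves the periods, the conformal type and the Willmore energy together, however many infinitesimal ones do so.
After the theorem we compute a second derivative to show that its bounds are sharp.

Let $a$ be admissible and let $(b_1,b_2)$ be a basis of $\calB_a$.
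Consider
\[
\Phi=(\Per,\Per)\colon U\times\big(\bbC^{g+1}[\lambda]\big)^2\to\bbC^{4g},
\]
whose domain has dimension $4g+3$.
Let $Z$ be the germ of its level set at $z=(a,b_1,b_2)$.
Near $z$ we have the holomorphic functions
\[
\tau=\frac{b_2}{b_1}(0),
\qquad
\tau^*=\frac{b_2}{b_1}(\infty),
\qquad
w=2i\big(b_1(0)b_2'(0)-b_1'(0)b_2(0)\big).
\]
At real points $\tau^*=\bar\tau\neq\tau$.
Along an isoperiodic set in $\calU^g$, the function $w$ is a constant multiple of the normalized Willmore energy of~\cite{HOS}.
Let $Z_\tau\subset Z$ be the subset on which $\tau$ and $\tau^*$ keep their values at $z$.

If $\dot a=0$ in Lemma~\ref{lem:kernel one}, then $a$ divides $c$, and $g+1<2g$ forces $c=0$ and $\dot b=0$.
So $\Per(\tilde a,\cdot)$ is injective for $\tilde a$ near $a$, with a left inverse that is holomorphic in $\tilde a$.
Therefore $Z$ lies in the graph of a holomorphic map on $U$.
We may thus identify $\calI(a)$ and $\calI(a,\tau)$ with the real points of the $*$-invariant germs $Z$ and $Z_\tau$.

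At any point of $Z$, let $h_k$ and $q_k$ belong to $b_k$, and put $W=h_1h_2'-h_2h_1'$ on $V$.
From~\eqref{eq:h} we obtain
\begin{equation}
\label{eq:W}
b_1h_2'-b_2h_1'=\tfrac12\lambda y'W,
\qquad
h_1b_2-h_2b_1=\lambda yW.
\end{equation}
A vector in $\ker\dd\Phi$ has polynomials $c_1,c_2$ with $ic_k=\frac12\lambda\dot ah_k+y\eta_k$ on $V$, where $\eta_k$ is holomorphic.
Define $Q=(b_2c_1-b_1c_2)/a$.
The second identity in~\eqref{eq:W} gives
\begin{equation}
\label{eq:Q local}
iQ=\tfrac12\lambda^3W\dot a+\lambda(\eta_1b_2-\eta_2b_1)
\qquad\text{on }V.
\end{equation}
So $Q$ has no poles at the roots of $a$, and $Q\in\bbC^2[\lambda]$.
Its definition can be rewritten as
\begin{equation}
\label{eq:Q symplectic}
\dot q_1\,\dd q_2-\dot q_2\,\dd q_1=iQ\,\frac{\dd\lambda}{\lambda^2},
\end{equation}
and the same holds with $\nu h_k$ in place of $q_k$.
Write $b_k^\infty$ and $c_k^\infty$ for the coefficients of $\lambda^{g+1}$.
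Comparing coefficients in~\eqref{eq:whitham} gives
\[
2\dot b_k(0)=-ic_k(0),
\qquad
2\dot b_k^\infty=ic_k^\infty,
\qquad
2\dot b_k'(0)=\dot a'(0)b_k(0)+ic_k'(0)-ia'(0)c_k(0).
\]
As in the nonsingular case~\cite{HOS}, it follows for $Q=Q_0+Q_1\lambda+Q_2\lambda^2$ that
\begin{equation}
\label{eq:dot tau}
\dot\tau=\frac{iQ_0}{2b_1(0)^2},
\qquad
\dot w=Q_1,
\qquad
\dot\tau^*=-\frac{iQ_2}{2(b_1^\infty)^2}.
\end{equation}

\begin{definition}
For $\beta\in\bbC^\times$ put $d_\beta=\min(\ord_\beta b_1,\ord_\beta b_2)$ and
\[
\delta_\beta=
\begin{cases}
d_\beta&\text{if }a(\beta)\neq0,\\
\min(d_\beta,\ord_\beta W)&\text{if }a(\beta)=0.
\end{cases}
\]
The \emph{defect} of $a$ is $\delta=\sum_\beta\delta_\beta$.
For a set $I$ of multiple roots of $a$, put
\[
\Delta_I=\prod_{\beta\in I}(\lambda-\beta)^{d_\beta}\prod_{\beta\notin I}(\lambda-\beta)^{\delta_\beta},
\qquad
\delta_I=\deg\Delta_I,
\qquad
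\mu_I=\sum_{\alpha_j\in I}(m_j-1).
\]
\end{definition}

These do not depend on the basis, and $\delta_\emptyset=\delta$.
Let us verify~\eqref{eq:defect nodal}.
If $h_1,h_2$ have a common zero of order $e\geq0$ at a root $\alpha$ of order $m$, then $d_\alpha=e+m-1$ and $\ord_\alpha W\geq2e$.
So $\delta_\alpha=d_\alpha$ at a simple root.
At a double root $\delta_\alpha=d_\alpha$ if $W(\alpha)=0$, and otherwise $\delta_\alpha=0$ and $d_\alpha=1$.
Expanding~\eqref{eq:h} to second order at a node gives $D_j=\alpha_j^4a''(\alpha_j)^2W(\alpha_j)$, and~\eqref{eq:defect nodal} follows.

If $I$ is invariant under $\lambda\mapsto\bar\lambda^{-1}$, let $\calN_I$ be the set of polynomials near $a$ in $\calA^g$ in which no root of $I$ has split.
It is a submanifold of codimension $\mu_I$.
Its tangent space is given by
\begin{equation}
\label{eq:tangent N}
\ord_{\alpha_j}\dot a\geq m_j-1\qquad\text{for all }\alpha_j\in I.
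\end{equation}

\begin{lemma}
\label{lem:kernel two}
Let $K_I$ be the space of vectors in $\ker\dd_z\Phi$ that satisfy~\eqref{eq:tangent N}.
\begin{enumerate}
\item[(i)]
The map $Q\colon K_I\to\bbC^2[\lambda]$ has a kernel of dimension $\delta_I-\mu_I$, and its image consists of the multiples of $\Delta_I$.
\item[(ii)]
The space $K_I$ has dimension $\max(3,\delta_I)-\mu_I$.
Its subspace $\dot\tau=\dot\tau^*=0$ has dimension $\max(1,\delta_I)-\mu_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\bbC^m[\lambda]$ as the space of sections of $\calO(m)$ on $\CP^1$.
Let
\[
\calE\subset\calO(2g)\oplus\calO(g+1)\oplus\calO(g+1)
\]
be the subsheaf of triples $(\dot a,c_1,c_2)$ that satisfy~\eqref{eq:tangent N}, and~\eqref{eq:congruence} for $k=1,2$.
These are $\mu_I+4g$ independent conditions on the stalks.
So $\calE$ is locally free of rank $3$ and degree $2-\mu_I$.
By~\eqref{eq:h} it has the global sections
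\[
\mathbf s=(a,0,0),
\qquad
\mathbf r=(iy',b_1,b_2),
\]
which come from scaling and rotation.
The lowest and highest coefficients of their first components are $(1,1)$ and $(i,(2g+1)i)$, which are linearly independent.
Hence Lemma~\ref{lem:kernel one} gives
\[
H^0(\calE)=K_I\oplus\bbC\mathbf s\oplus\bbC\mathbf r.
\]

The formula for $Q$ defines a sheaf map $\calE\to\calO(2)$, and we determine its image stalk by stalk.
Away from the roots of $a$, the image is generated by $b_1$ and $b_2$, which do not vanish at $0$ or $\infty$.
At a root outside $I$ the germs $\dot a,\eta_1,\eta_2$ are arbitrary, so by~\eqref{eq:Q local} the image is generated by $W,b_1,b_2$.
At a root in $I$ it is generated by $y'W,b_1,b_2$, and the first of these is redundant by~\eqref{eq:W}.
The image is therefore the sheaf of multiples of $\Delta_I$, and we have an exact sequence
\[
0\to\calE'\to\calE\to\calO(2-\delta_I)\to0,
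\]
where $\calE'$ has rank $2$ and degree $\delta_I-\mu_I$.

Both $\mathbf s$ and $\mathbf r$ are sections of $\calE'$, and they are independent at a general point.
They define an injection $\calO\oplus\calO\to\calE'$ whose cokernel is a torsion sheaf of length $\delta_I-\mu_I$.
As $H^1(\calO)=0$, we conclude that $H^1(\calE')=0$ and $\dim H^0(\calE')=2+\delta_I-\mu_I$.
The first of these shows that $H^0(\calE)\to H^0(\calO(2-\delta_I))$ is onto, and (i) follows.

The multiples of $\Delta_I$ in $\bbC^2[\lambda]$ form a space of dimension $\max(0,3-\delta_I)$.
By~\eqref{eq:dot tau}, the condition $\dot\tau=\dot\tau^*=0$ means $Q\in\bbC\lambda$, and $\Delta_I$ divides $\lambda$ only if $\delta_I=0$.
This gives (ii).
\end{proof}

Taking $I=\emptyset$, we see that the derivative of $(\Phi,\tau,\tau^*,w)$ has a kernel of dimension $\delta$.
The next lemma shows that these directions do not integrate.

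\begin{lemma}
\label{lem:rigid}
The point $z$ is isolated in its fiber of the map $(\Phi,\tau,\tau^*,w)$.
\end{lemma}

\begin{proof}
Consider a point of $Z$ near $z$, and let $\hat\Sigma$ be the normalization of its curve.
We first claim that $f=b_2/b_1$ and $e=\dd f/\Theta_{b_1}$ generate the function field of $\hat\Sigma$.
Note that $f(0)=\tau\neq\tau^*=f(\infty)$.
Let $\Gamma$ be the compact Riemann surface with function field $\bbC(f,e)$, and let $\varpi\colon\hat\Sigma\to\Gamma$ be the induced map.
Then $\Theta_{b_1}=\varpi^*\theta$ for the differential $\theta=\dd f/e$ on $\Gamma$.
So $\theta$ has a pole at $\varpi(0)$, say of order $l\geq1$.
At a point of the fiber over $\varpi(0)$ with ramification index $k$, the pullback has a pole of order $k(l-1)+1$.
The only poles of $\Theta_{b_1}$ on $\hat\Sigma$ are the double poles at $0$ and $\infty$.
Hence this fiber is unramified and contained in $\{0,\infty\}$.
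It does not contain $\infty$, as $f(0)\neq f(\infty)$.
Thus $\varpi$ has degree one, as claimed.

If $z$ were not isolated, there would be a nonconstant holomorphic arc $z_t$ in the fiber with $z_0=z$.
By~\eqref{eq:dot tau}, its tangent has $Q=0$ for all $t$.
Near $\lambda=0$ the function $1/q_{1,t}$ is a coordinate, so we can write $q_{2,t}=G(t,q_{1,t})$ for large $|q_{1,t}|$.
The left-hand side of~\eqref{eq:Q symplectic} is $-\partial_tG\,\dd q_1$, and so $G$ does not depend on $t$.
Therefore the local biholomorphism $\psi_t=q_{1,0}^{-1}\circ q_{1,t}$ satisfies $\psi_t^*q_{k,0}=q_{k,t}$ for both $k$.
It pulls $(f_0,e_0)$ back to $(f_t,e_t)$.
By the claim, it extends to an isomorphism $\hat\Sigma_t\to\hat\Sigma_0$.
This isomorphism respects the differentials and maps $0$ to $0$, so it maps $\infty$ to $\infty$.
Comparing divisors gives $\psi_t^*\lambda=\kappa_t\lambda$ for a constant $\kappa_t$.
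In the coordinate $\zeta=\sqrt\lambda$ we have $q_1=-2b_1(0)/\zeta+O(\zeta)$.
Hence $\psi_t$ multiplies $\zeta$ by $b_{1,0}(0)/b_{1,t}(0)$, a square root of $\kappa_t$ that tends to $1$.

It remains to locate the roots of $a_t$, since the normalization does not record multiple roots.
Continue the identity $\psi_t^*q_{1,0}=q_{1,t}$ along $\gamma_j$, subtract $\pi_j$, which does not depend on $t$, and square.
For small $t$ we obtain
\[
(y_th_{1,t}^2)(\lambda)=(y_0h_{1,0}^2)(\kappa_t\lambda)
\qquad\text{on }V_j.
\]
The zeros of $y_0h_{1,0}^2$ are isolated, and the roots of $a_t$ in $V_j$ tend to $\alpha_j$.
So for small $t$ all of these roots equal $\alpha_j/\kappa_t$.
Since $a_t(0)=1$, this gives $a_t(\lambda)=a(\kappa_t\lambda)$.
Both $a_t$ and $a$ are monic, so $\kappa_t^{2g}=1$, and $\kappa_t=1$ by continuity.
Thus $a_t=a$.
As $Z$ lies in a graph over $U$, the arc is constant, a contradiction.
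\end{proof}

\begin{theorem}
\label{thm:main}
Let $g\geq2$ and let $a\in\calA^g$ be admissible, with defect $\delta$.
Let $I$ be a set of multiple roots of $a$ that is invariant under $\lambda\mapsto\bar\lambda^{-1}$.
\begin{enumerate}
\item[(i)]
The map $\Phi$ is a submersion at $z$ if and only if $\delta\leq3$.
In that case $\calI(a)$ is a three-dimensional real analytic submanifold of $\calA^g$, and it is transverse to $\calN_I$ at $a$ if and only if $\delta_I\leq3$.
\item[(ii)]
The map $(\Phi,\tau,\tau^*)$ is a submersion at $z$ if and only if $\delta\leq1$.
In that case $\calI(a,\tau)$ is a one-dimensional real analytic submanifold of $\calA^g$, and it is transverse to $\calN_I$ at $a$ if and only if $\delta_I\leq1$.
Along it, $w$ is critical at $a$ if and only if $\delta=1$.
\item[(iii)]
For every $\delta$, the set $\calI(a)$ is real analytic of dimension at most three, and $(\tau,w)$ is finite-to-one on it.
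The set $\calI(a,\tau)$ is either $\{a\}$ or a finite union of injective real analytic arcs $a_t$, $|t|<t_0$, with $a_0=a$ and no other point in common.
For $t\neq0$ the roots of $a_t$ are simple and $\calB_{a_t}$ has no common root.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(i).}
The map $\Phi$ is a submersion exactly when its kernel has dimension $3$.
By Lemma~\ref{lem:kernel two}(ii) with $I=\emptyset$, this means $\delta\leq3$.
Then $Z$ is a complex three-manifold with an antiholomorphic involution that fixes $z$.
Its fixed set $\calI(a)$ is a real analytic three-manifold, whose complexified tangent space is $K_\emptyset$.
Transversality to $\calN_I$ is equivalent to $\dim K_I=3-\mu_I$, and hence to $\delta_I\leq3$.

\emph{(ii).}
The first two statements follow in the same way from the second half of Lemma~\ref{lem:kernel two}(ii).
By part (i) of that lemma, a nonzero tangent vector to $\calI(a,\tau)$ has $Q\in\bbC^\times\lambda$ if $\delta=0$, and $Q=0$ if $\delta=1$.
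The last statement now follows from~\eqref{eq:dot tau}.

\emph{(iii).}
A holomorphic germ with an isolated point in its fiber is finite.
So by Lemma~\ref{lem:rigid} the maps $(\tau,\tau^*,w)\colon Z\to\bbC^3$ and $w\colon Z_\tau\to\bbC$ are finite.
This gives the statements about $\calI(a)$.
The germ $Z_\tau$ is defined by $4g+2$ equations in $4g+3$ variables, so each of its components has dimension at least one.
It is therefore a finite union of irreducible curve germs, on each of which $w$ is nonconstant.

The involution $*$ permutes these branches.
A branch that is not invariant meets its image only at $z$, and so has no other real point.
On an invariant branch, $*$ lifts to an antiholomorphic involution of the normalization, which is $t\mapsto\bar t$ in a suitable coordinate.
The real points of that branch form an arc as stated.

Along such a branch, $Q=\dot w\lambda$ has no root in $\bbC^\times$ for small $t\neq0$.
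Suppose that the discriminant of $a_t$ vanished identically.
Then on some open set of parameters there would be a multiple root $\alpha_t$ depending holomorphically on $t$.
Differentiating $a_t(\alpha_t)=0$ gives $\dot a(\alpha_t)=0$, and $b_1,b_2$ vanish at $\alpha_t$ by~\eqref{eq:h}.
So $Q(\alpha_t)=0$ by~\eqref{eq:Q local}, a contradiction.
Hence $a_t$ has simple roots for small $t\neq0$.
For these $t$, a common root of $b_1$ and $b_2$ would also be a root of $Q$.
This is clear outside $V$, and inside $V$ it follows from~\eqref{eq:Q local}, because~\eqref{eq:W} makes the common root a zero of $W$.
\end{proof}

To recover~\cite[Theorem~3.3 and Corollary~3.4]{Ogi}, note that its hypotheses give $\delta=0$ if $D_n\neq0$ and $\delta=1$ if $D_n=0$.
In the first case $\delta_{\{\alpha_j\}}=1$ for every node.
In the second case $\delta_{\{\alpha_n\}}=1$ and $\delta_{\{\alpha_j\}}=2$ for $j<n$.

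\begin{example}
Let $\hat a\in\calH^{g-2}_0$ be such that the only common root of $\calB_{\hat a}$ is a simple root $\beta\in\bbS^1$.
Then $a=p_\beta^4\hat a$ has a tacnode over $\beta$, and the elements of $p_\beta^2\calB_{\hat a}$ vanish there to order at least three, so they are locally exact.
If $\gamma$ joins the two points of $\Sigma_{\hat a}$ over $\beta$, then $\gamma-\rho_*\gamma$ is closed.
The period along it is imaginary and equals twice the real part of the integral along $\gamma$, so that real part vanishes.
Thus $a$ is admissible, with $\delta\leq\delta_{\{\beta\}}=3$.
By Theorem~\ref{thm:main}(i), $\calI(a)$ is a three-manifold transverse to the codimension three stratum $\calN_{\{\beta\}}$.
In other words, the isoperiodic set is a versal deformation of the tacnode.
In particular it contains admissible curves with a triple root, and others with a pair of double roots off $\bbS^1$.
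\end{example}

We turn to the sharpness of the bounds.
Suppose that $h_1$ and $h_2$ do not vanish simultaneously at any root of $a$, and choose the basis so that $h_1$ vanishes at none.
Near $\beta\in\bbC^\times$ put
\[
(u,v)=(q_1,q_2)\quad\text{if }a(\beta)\neq0,
\qquad
(u,v)=\big(\tfrac12yh_1^2,\ h_2/h_1\big)\quad\text{if }a(\beta)=0,
\]
where $q_k$ is continued along any path.
In the second case $u'=h_1b_1/\lambda$ and $v'=W/h_1^2$.
In both cases~\eqref{eq:W} and~\eqref{eq:Q symplectic} give
\begin{equation}
\label{eq:uv}
\delta_\beta=\min(\ord_\beta u',\ord_\beta v'),
\qquad
\dot uv'-\dot vu'=iQ/\lambda^2.
\end{equation}
So the defect measures the failure of $(u,v)$ to be an immersion.
We call such an $a$ \emph{ordinary} if $u''v'''-v''u'''\neq0$ at every $\beta$ with $\delta_\beta>0$, that is, if $(u,v)$ has only ordinary cusps.
A change of basis composes $(u,v)$ with a local biholomorphism, and does not affect this condition.

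\begin{theorem}
\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(i)]
If $a$ is ordinary and $\delta\geq4$, then $\calI(a)$ is not a smooth three-dimensional submanifold.
\item[(ii)]
If $a$ is ordinary and $\delta=2$, then $\calI(a,\tau)$ is a single point or a pair of smooth arcs that cross at $a$ with distinct tangents.
\item[(iii)]
If $n\geq1$ and $2g\geq3n$, then some $a\in\calH^g_n$ is ordinary with $\delta=n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a$ be ordinary.
Then there are exactly $\delta$ cusps $\beta_1,\dots,\beta_\delta$.
Let $K^0$ be the $\delta$-dimensional space of vectors in $\ker\dd_z\Phi$ with $Q=0$.
For such a vector, the rational function $\xi=i\lambda c_1/b_1=i\lambda c_2/b_2$ satisfies $(\dot u,\dot v)=\xi\,(u',v')$ by Lemma~\ref{lem:kernel one}.
Since $\dot u$ and $\dot v$ are holomorphic, the only possible poles of $\xi$ in $\bbC^\times$ are simple poles at the $\beta_l$.
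Call the residues $s_l$.
If they all vanish, then $\xi/\lambda$ is constant, so $(\dot a,c_1,c_2)$ differs from a multiple of $\mathbf r$ by a section with $c_1=c_2=0$.
By~\eqref{eq:congruence} and the choice of $h_1$, that section is a multiple of $\mathbf s$, and so the vector is zero.
Hence $s_1,\dots,s_\delta$ are linear coordinates on $K^0$.

Take a smooth path in $\calI(a)$ whose tangent at $t=0$ lies in $K^0$, and differentiate the second equation of~\eqref{eq:uv} at $t=0$ and $\lambda=\beta_l$.
The terms with $\ddot u$ and $\ddot v$ drop out, and $\dot u\dot v'-\dot v\dot u'=\xi^2(u'v''-v'u'')$ remains.
Therefore
\begin{equation}
\label{eq:second order}
\dot Q(\beta_l)=k_ls_l^2,
\qquad
k_l=-\tfrac i2\beta_l^2\,(u''v'''-v''u''')(\beta_l)\neq0.
\end{equation}

\emph{(i).}
Suppose that $\calI(a)$ is a smooth three-dimensional submanifold, and let $L$ be its complexified tangent space.
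Lemma~\ref{lem:kernel two}(i) gives $L\subset K^0$.
The values of a polynomial in $\bbC^2[\lambda]$ at four distinct points satisfy a fixed linear relation in which every coefficient is nonzero.
By~\eqref{eq:second order}, for each $l\geq4$ there is such a relation among $s_1^2,s_2^2,s_3^2,s_l^2$ on the real tangent space, and hence on $L$.
So a vector of $L$ with $s_1=s_2=s_3=0$ is zero.
Then $(s_1,\dots,s_4)$ maps $L$ onto a three-dimensional isotropic subspace for a nondegenerate quadratic form on $\bbC^4$, which is impossible.

\emph{(ii).}
Now $\calI(a)$ is a three-manifold, and $Q$ maps its tangent space onto $\bbR\Delta$, where $\Delta\in\calP^2_\bbR$ has the roots $\beta_1,\beta_2$.
Define real functions $\tau_1,\tau_2$ on $\calI(a)$ by
\[
\tau-\tau(z)=\frac{i\Delta(0)}{2b_1(0)^2}\,(\tau_1+i\tau_2),
\]
with the coefficient evaluated at $z$.
By~\eqref{eq:dot tau}, $\{\tau_1=0\}$ is a smooth surface with complexified tangent space $K^0$, and $\tau_2$ is critical at $a$.
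Along a path in this surface, $\ddot\tau_2=\Imag(\dot Q(0)/\Delta(0))$ at $a$.
On $\calP^2_\bbR$, the functionals $P\mapsto\Imag(P(0)/\Delta(0))$ and $P\mapsto P(\beta_1)/\beta_1-P(\beta_2)/\beta_2$ are nonzero and vanish on $\lambda$ and $\Delta$, so they are proportional.
By~\eqref{eq:second order}, the Hessian of $\tau_2$ on the surface is a nonzero multiple of $k_1s_1^2/\beta_1-k_2s_2^2/\beta_2$.
This form is nondegenerate, and the Morse lemma gives the claim.

\emph{(iii).}
Opening a node creates two critical points of $b_2/b_1$ on $\bbS^1$, as observed in~\cite[Lemma~8]{CSb}.
We locate them by rescaling and place new nodes there.
Put $\hat g=g-n$, so that $2\hat g\geq n$.
Take $p^2\in\calH^{\hat g}_{\hat g}$.
Then $\calB_{p^2}=p\,\calP^1_\bbR$, so every $D_j$ is nonzero, and $W\neq0$ at the nodes.
Take a sequence $\hat a_l\to p^2$ in $\calH^{\hat g}_0$, with convergent bases of $\calB_{\hat a_l}$.
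Their remainders $R_j$ vanish, and their functions $h_k$ converge by Lemma~\ref{lem:division}.
By~\eqref{eq:W}, $\calB_{\hat a_l}$ has no common root for large $l$.

Near a node of $p^2$ we may assume that $h_1\neq0$ and use $v=h_2/h_1$ as a coordinate.
Over $\bbS^1$ the functions $\nu h_k$ are imaginary, so there $v$ is real and $\phi_l(v)=-yh_1^2$ is positive.
The limit of the $\phi_l$ has a double zero.
Let $v_l$ be the nearby real critical point of $\phi_l$, put $\epsilon_l^2=2\phi_l(v_l)/\phi_l''(v_l)$, and write $v=v_l+\epsilon_lx$.
Then $\epsilon_l\to0$, and $\phi_l(v)/\phi_l(v_l)\to1+x^2$ locally uniformly in $x\in\bbC$.
The functions
\[
X=\sqrt{\phi_l(v)/\phi_l(v_l)},
\qquad
Y=xX
\]
are constant multiples of $\nu h_1$ and $\nu(h_2-v_lh_1)$.
In the limit, near $x=\pm1/\sqrt2$,
\[
Y=\pm X\sqrt{X^2-1},
\qquad
Y_{XX}=\pm\frac{X(2X^2-3)}{(X^2-1)^{3/2}},
\qquad
Y_{XXX}=\pm\frac{3}{(X^2-1)^{5/2}}.
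\]
At these two points the second derivative vanishes, while the third and fourth do not.
So for large $l$ there are $2\hat g$ points $\beta\in\bbS^1$ at which the primitives $P_k$ of $\Theta_{b_k}$ with $P_k(\beta)=0$ satisfy
\[
P_1'(\beta)\neq0,
\qquad
P_2=e_1P_1+e_3P_1^3+e_4P_1^4+\cdots,
\qquad
e_3e_4\neq0.
\]
Multiply $\hat a_l$ by $p_\beta^2$ for $n$ of these points.
At each new node $(u,v)=(\frac12P_1^2,\ e_1+e_3P_1^2+e_4P_1^3+\cdots)$ has an ordinary cusp, and there are no other common roots.
\end{proof}

Thus the manifold statement of Theorem~\ref{thm:main}(i) fails for $\delta=4$ in every genus $g\geq6$, and that of (ii) fails for $\delta=2$ in every genus $g\geq3$.
The new cases $\delta=2$ and $\delta=3$ of (i) occur at nodal curves for $g\geq3$ and $g\geq5$, respectively.

\section{The Closure of the Spectral Curves of Tori}
\label{sec:closure}

Let $\calS^g$ be the set of $a\in\calH^g_0$ for which $\calB_a$ has a common root on $\bbS^1$.
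It is closed in $\calH^g_0$.
The set $\calT^g\subset\calS^g$ of spectral curves of CMC tori in $\bbR^3$ is characterized as follows~\cite[Section~1.2]{HOS}.
There are a common root $\beta\in\bbS^1$ and a basis of $\calB_a$ whose periods, and whose integrals between the two points $\beta^\pm$ over $\beta$, all lie in $2\pi i\bbZ$.

The difficulty in finding the closure of $\calT^g$ lies at curves with several common roots, where the dimension of $\calS^g$ was not known~\cite{CSa}.
Lemma~\ref{lem:S smooth} shows that $\calS^g$ becomes a manifold once a common root is marked.
For this it is enough to deform one differential at a time.

\begin{lemma}
\label{lem:move root}
Let $g\geq1$ and $a\in\calH^g_0$, and let $b\in\calB_a\setminus\{0\}$ have a root of order $m$ at $\beta\in\bbS^1$.
For $0\leq l\leq m-2$ there is a tangent vector $(\dot a,\dot b)$ to $\calB$ at $(a,b)$ with $\ord_\beta\dot b=l$.
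\end{lemma}

\begin{proof}
Put $P=(\lambda-\beta)^{m-l-1}$ and $c=b/P$.
As $a(\beta)\neq0$, there is $\dot a\in\bbC^{2g}[\lambda]$ with $P\dot a\equiv iy'$ modulo $a$.
By~\eqref{eq:h}, the pair $(\dot a,c)$ satisfies~\eqref{eq:congruence}.
Adding multiples of $(a,0)$ and $(iy',b)$ makes $\dot a$ tangent to $\calA^g_\bbC$, and keeps $\ord_\beta c=l+1<m$.
Lemma~\ref{lem:kernel one} gives a vector $(\dot a,\dot b)$ that preserves all periods, so it lies in the complexified tangent space of $\calB$.
By~\eqref{eq:whitham} we have $\ord_\beta\dot b=l$.
Since $*$ preserves orders at $\beta$, its real or its imaginary part with respect to $*$ has the same property.
\end{proof}

Given a local frame $(b_1,b_2)$ of $\calB$ and a local branch of the square root, define real functions on $\calU^g\times\bbS^1$ by $\varphi_k(a,\beta)=\beta^{-(g+1)/2}b_k(\beta)$.

\begin{lemma}
\label{lem:S smooth}
For $g\geq1$, the map $(\varphi_1,\varphi_2)$ is a submersion at each of its zeros in $\calH^g_0\times\bbS^1$.
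Hence these zeros form a manifold $\tilde\calS^g$ of dimension $2g-2$.
\end{lemma}

\begin{proof}
Otherwise, after a constant change of frame, $\dd\varphi_1=0$ at a zero $(a,\beta)$.
The derivative in $\beta$ shows that $b_1$ has a root of order at least two at $\beta$.
Lemma~\ref{lem:move root} gives a tangent vector $(\dot a,\dot b)$ to $\calB$ at $(a,b_1)$ with $\dot b(\beta)\neq0$.
The derivative of the section $b_1$ along $\dot a$ differs from $\dot b$ by an element of $\calB_a$, which vanishes at $\beta$.
So $\dd\varphi_1(\dot a)\neq0$, a contradiction.
\end{proof}

The projection $\tilde\calS^g\to\calS^g$ is finite-to-one, so $\calS^g$ has codimension one at each of its points, as conjectured in~\cite{CSa}.
Part (i) of the next theorem could now be deduced from the results of that paper, but Lemma~\ref{lem:rigid} gives a short direct proof.

\begin{theorem}
\label{thm:closure}
Let $g\geq2$.
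\begin{enumerate}
\item[(i)]
The closure of $\calT^g$ in $\calH^g_0$ is $\calS^g$.
\item[(ii)]
A nodal curve $a\in\calH^g_n$ lies in the closure of $\calT^g$ if and only if $\delta_\beta>0$ for some $\beta\in\bbS^1$.
In particular, it does so whenever some $D_j$ vanishes.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{(i).}
On a small open subset of $\tilde\calS^g$ define
\[
\Psi(a,\beta)=\Big\{\Big(\BPer_a(b),\,-i\int_{\beta^-}^{\beta^+}\Theta_b\Big)\ \Big|\ b\in\calB_a\Big\}\in\Gr(2,\bbR^{g+1}).
\]
Let $(a_t,\beta_t)$ be a smooth path in a fiber of $\Psi$.
Choose bases of $\calB_{a_t}$ for which these $g+1$ integrals are constant, so that we have a path in $Z$.
Then $q_k(\beta_t^+)$ is constant, and $\dd q_k$ vanishes at $\beta_t^+$.
Hence $q_k=\text{const}+(\lambda-\beta_t)^2F_{k,t}$ with $F_{k,t}$ holomorphic, and
\[
\dot q_k=-\dot\beta\,q_k'+O\big((\lambda-\beta_t)^2\big).
\]
By~\eqref{eq:Q symplectic}, $Q$ vanishes to third order at $\beta_t$, so $Q=0$.
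By~\eqref{eq:dot tau} and Lemma~\ref{lem:rigid}, the polynomial $a_t$ is constant, and then so is $\beta_t$.

The constant rank theorem now shows that $\Psi$ is an immersion on an open dense set.
Its domain and target both have dimension $2g-2$, so it is a local diffeomorphism there.
Rational planes are dense in the Grassmannian, and $a\in\calT^g$ whenever $\Psi(a,\beta)$ is rational.
Thus $\calT^g$ is dense in $\calS^g$.

\emph{(ii).}
By (i) we may replace $\calT^g$ with $\calS^g$.
Suppose that $a_l\to a$, where $a_l\in\calS^g$ has a common root $\beta_l\to\beta\in\bbS^1$.
Then $d_\beta>0$.
If $\beta$ is a node, then~\eqref{eq:W} gives $W_l(\beta_l)=0$, and so $W(\beta)=0$ by Lemma~\ref{lem:division}.
In either case $\delta_\beta>0$.

Conversely, let $\delta_\beta>0$ with $\beta\in\bbS^1$.
Write $a=p^2\hat a$ with $\hat a\in\calH^{g-n}_0$.
Here $g-n\geq1$, since $\delta=0$ when $g=n$.
Within $\calH^g_n$ we can vary $\hat a$ and the nodes independently, up to rotation.
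For $\tilde a$ near $a$, let $M_j$ be the local minimum value of $\lambda^{-g}\tilde a$ on $\bbS^1$ near the $j$-th node.
The differentials $\dd M_j=\alpha_j^{-g}\dot a(\alpha_j)$ are independent.
The common zero set of the $M_j$ is $\calH^g_n$, and $\tilde a\in\calH^g_0$ when all of them are positive.
So it suffices to find an $\bbR^2$-valued map $\chi$ near $(a,\beta)$ in $\calU^g\times\bbS^1$ with the following properties: it vanishes at $(a,\beta)$, its zeros are common roots, and its restriction to $\calH^g_n\times\bbS^1$ is a submersion at $(a,\beta)$.
For then $(\chi,M_1,\dots,M_n)$ is a submersion, and there are nearby points with $\chi=0$ and all $M_j>0$.

If $\beta$ is not a node, take $\chi=(\varphi_1,\varphi_2)$ and apply Lemma~\ref{lem:S smooth} to $\hat a$.
If $\beta$ is a node with $d_\beta\geq2$, then it is a common root of $\calB_{\hat a}$.
Moving the node slightly exhibits $a$ as a limit of curves covered by the first case.

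Finally, let $\beta$ be a node with $d_\beta=1$ and $W(\beta)=0$.
Choose the frame so that $h_1(\beta)\neq0$ and $h_2(\beta)=0$ at $a$.
The function $v=h_2/h_1$ is real on $\bbS^1$, and we take $\chi=(\varphi_1,\ i\beta v'(\beta))$.
Its zeros are common roots by~\eqref{eq:W}.
On $\calH^g_n\times\bbS^1$, the function $\varphi_1$ vanishes, with nonzero derivative, exactly where the marked point is the node.
There $v'=\frac12f'$ by~\eqref{eq:h}, where $f=b_2/b_1=\hat b_2/\hat b_1$ and $b_k=p\hat b_k$.
We must therefore show that the value of $f'$ at the node has nonzero differential.
At $a$ we have $\hat b_1(\beta)\neq0$, and $\hat b_2$ has a root of order $m\geq2$ at $\beta$.
If $m=2$, it suffices to move the node.
If $m\geq3$, we fix the node and apply Lemma~\ref{lem:move root} to $\hat b_2$ with $l=1$, which gives $\dot f'(\beta)\neq0$.
Changing the derivative of the frame by elements of $\calB_{\hat a}$ adds a polynomial in $f$ to $\dot f$, and does not alter $\dot f'(\beta)$.
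\end{proof}

\section{Density of Curves with Given Invariants}
\label{sec:invariants}

A curve $a\in\calH^g_0$ is doubly periodic if $\Lambda=\BPer_a[\calB_a]\cap\bbZ^g$ has rank two.
Use an adapted basis of homology in the sense of~\cite[Section~3]{HOS}, and let $(b_1,b_2)$ correspond to a basis of $\Lambda$.
Reducing that basis modulo $2$ gives a $g\times2$ matrix $\varepsilon$ over $\bbF_2$ of rank two.
The invariants of~\cite{HOS} are read off from $\varepsilon$ and $\tau=b_2(0)/b_1(0)$.
In particular, $(n_1,n_2,n_3)$ lists the numbers of nonzero rows of $\varepsilon$ of each of the three kinds.
We show that the pair $(\varepsilon,\tau)$ is subject to no restriction, even locally.

\begin{theorem}
\label{thm:invariants}
Let $g\geq3$, let $\varepsilon$ be a $g\times2$ matrix over $\bbF_2$ of rank two, and let $\tau_0\in\bbC\setminus\bbR$.
Then the doubly periodic curves for which some basis of $\Lambda$ gives the pair $(\varepsilon,\tau_0)$ are dense in $\calH^g_0$.
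\end{theorem}

\begin{proof}
Let $O\subset\calH^g_0$ be a nonempty open set, small enough to carry a fixed adapted basis of homology.
On the $(2g+3)$-dimensional frame bundle of $\calB$ over $O$, consider $\Phi_B=(\BPer,\BPer)$, with values in $\bbR^{g\times2}$.
By Lemma~\ref{lem:rigid}, the map $(\Phi_B,\tau,w)$ has discrete fibers, so it is an immersion somewhere.
The kernel of its derivative has dimension $\delta$, and hence $\delta=0$ for some $a\in O$.
Choose a basis of $\calB_a$ with $\tau=\tau_0$.
By Lemma~\ref{lem:kernel two}(ii), the map $(\Phi_B,\tau)$ is a submersion at this frame.
So the values of $\Phi_B$ on frames with $\tau=\tau_0$ include an open box $P$, and by scaling the frames they include $NP$ for all $N>0$.
It remains to find an integer matrix in some $NP$ that reduces to $\varepsilon$ and whose $2\times2$ minors have no common factor.
Its columns are then a basis of $\Lambda$.

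We use an elementary sieve.
Fix $\eta>0$, let $D=O(N^2)$ be a nonzero integer with $\omega$ odd prime factors, and forbid one residue class modulo each of them.
By inclusion and exclusion, an interval of length $\eta N$ contains at least $\frac12\eta N2^{-\omega}-2^\omega$ integers of a given parity outside the forbidden classes.
The divisor bound gives $2^\omega=O(|D|^{1/8})$, so this number is positive for large $N$.

Write $(X_l,Y_l)$ for the rows of the matrix, and shrink $P$ so that $X_1$ and $D=X_1Y_2-X_2Y_1$ do not vanish on it.
We choose the entries in the intervals that make up $NP$, with the parities prescribed by $\varepsilon$.
First choose $X_1$.
Next choose $Y_1$ and $X_3$ so that no odd prime factor of $X_1$ divides either of them.
Choose all other entries except $Y_3$ arbitrarily.
Finally choose $Y_3$ so that $D'=X_1Y_3-X_3Y_1$ is not divisible by any odd prime that divides $D$ but not $X_1$.
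An odd prime factor of $X_1$ does not divide $D'$ either.
So the minors $D$ and $D'$ have no common odd prime factor, and some minor is odd because $\varepsilon$ has rank two.
\end{proof}

\end{document}
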